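\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}_n}
\newcommand{\hgl}{\widehat{\mathfrak{gl}}_n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Lam-Postnikov-Pylyavskyy differences]{Tableaux description of\\
Lam-Postnikov-Pylyavskyy differences\\
and an inequality of type $A_{n-1}^{(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
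\maketitle

{\small
{\sc Abstract}.
We study the differences of products of Schur functions whose Schur
positivity was conjectured by Lam, Postnikov, and Pylyavskyy and recently
proved by Speyer. His proof does not tell what the coefficients count.
By overlaying one tableau with the dual of another and folding along nested
regions, we construct an explicit injection between the two sets of
Littlewood-Richardson tableaux. Its complement is described by one extra
rule. This gives a positive rule for all these differences, also for skew
shapes, and places their coefficients in $\#\mathrm{P}$ for binary input.
We also prove the corresponding inequality for the integrable highest weight
modules of $\hgl$, regarded as $\hsl$-modules.
}

\section{Introduction}

Let $\lambda,\mu,\lambda',\mu'$ be dominant weights of $\mathfrak{gl}_n$
such that
\begin{equation}\label{eq:LPP}
\lambda+\mu=\lambda'+\mu',\qquad
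|\langle\lambda'-\mu',\alpha^\vee\rangle|\le
|\langle\lambda-\mu,\alpha^\vee\rangle|\quad\text{for every root }\alpha.
\end{equation}
Lam, Postnikov, and Pylyavskyy conjectured that
\begin{equation}\label{eq:difference}
s_{\lambda'}s_{\mu'}-s_\lambda s_\mu
\end{equation}
is Schur positive. Several cases were proved in \cite{LPP}, the conjecture
was recorded in \cite{DP}, and it was extended to all simple Lie algebras in
\cite{CFS}. For $\mathfrak{gl}_n$ it was proved by Speyer \cite{Sp}, and a
version for skew shapes was then given by Le and Nguyen \cite{LN}.
See \cite{CCPS} for related results.

The next problem is to find a {\it tableaux description} of
\eqref{eq:difference}, that is, an explicit set of tableaux which its Schur
coefficients count. The lack of a combinatorial explanation was already
pointed out in \cite{LP} for the simplest case, the cell transfer, where
$\lambda'$ and $\mu'$ are the componentwise maximum and minimum of $\lambda$
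and $\mu$. See \cite{P} for problems of this kind and their formulation in
terms of the class $\#\mathrm{P}$.

Let us recall what is known. The rule of Nguyen and Pylyavskyy \cite{NP} for
Temperley-Lieb immanants covers the cell transfer, hence also the cases
obtained by iterating it, and a further special case is treated in
\cite{NNW}. However, not every case is an iterated cell transfer
(Remark \ref{rem:not-iterated}). The argument of \cite{Sp} uses the
Ahlswede-Daykin inequality to compare the {\it squares} of certain
cardinalities, and it yields neither an injection nor a rule.
To our knowledge, the general problem has been open.

In this paper, we solve it for general skew shapes
(Theorem \ref{thm:third-sum}). Our method comes from the work of Nakai and
Nakanishi \cite{NN} on a different subject, the Jacobi-Trudi determinant of
type $D_n$. They overlay lower paths with the duals of upper paths, cut the
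discrepancy into connected {\it regions}, and apply {\it $k$-foldings} to
the regions for a sequence of values of $k$. Their tableaux are selected by
an {\it extra rule} on regions. We carry out this program for a pair of
Gelfand-Tsetlin patterns.

The overlay also makes sense for periodic patterns. It gives an inequality
which appears to be new: condition \eqref{eq:LPP} for the real roots of
$\hsl$ implies an $\hsl$-embedding between the tensor products of the
corresponding integrable $\hgl$-modules (Theorem \ref{thm:affine}).
We do not prove the stronger statement for the irreducible $\hsl$-modules;
see Remark \ref{rem:limit}.

The paper is organized as follows. In Section \ref{sec:diff} we define the
differences for skew shapes. The description is then derived in three steps.

The first step, in Section \ref{sec:first}, expresses a product of two
characters as a sum over {\it lattice pairs} of patterns (the first sum,
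Proposition \ref{prop:first-sum}). In the finite case this is the
Littlewood-Richardson rule. In the affine case it comes from a
sign-reversing involution, which is given in Appendix \ref{sec:app}.

The second step, in Section \ref{sec:second}, interlaces the rows of the two
patterns by repeated use of another involution, the {\it dual map}. After
fixing the sum of the two patterns, we are left with counting Lipschitz
functions on a graph (the second sum, Theorem \ref{thm:second-sum}).

The third step, in Section \ref{sec:folding}, is the main one. We construct
the {\it folding map} and determine its image (the third sum,
Theorem \ref{thm:third-sum}). Section \ref{sec:affine} treats the affine
inequality.

We remark that a single exchange along connected regions is a familiar
device \cite{DDP,Sh,LP}. Also, the finite case of the second step is closely
related to \cite{NP,Sp}; see Remark \ref{rem:credit}. What makes the general
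case accessible is that the regions used at successive levels are nested,
so that no folding is ever obstructed by the previous ones
(Lemma \ref{lem:nested}).

\section{The Lam-Postnikov-Pylyavskyy differences}\label{sec:diff}

Fix $n,N\ge1$. A {\it skew shape} $A=\lambda/\mu$ is a pair of weakly
decreasing sequences $\lambda,\mu\in\bZ^n$ with $\lambda_i\ge\mu_i$.
Let $s_A$ be its skew Schur polynomial in $N$ variables. Set
$$\partial:=\{1,\dots,n\}\times\{0,N\}.$$
We identify $A$ with the function on $\partial$ given by $A(i,0)=\mu_i$ and
$A(i,N)=\lambda_i$.

\begin{defn}
For skew shapes $A,B,A',B'$, set $\beta=A-B$ and $\beta'=A'-B'$.
We write $(A,B)\preceq(A',B')$ if $A+B=A'+B'$ and
\begin{equation}\label{eq:order}
|\beta'(x)-\beta'(x')|\le|\beta(x)-\beta(x')|\qquad(x,x'\in\partial).
\end{equation}
In this case, we call $s_{A'}s_{B'}-s_As_B$ a
{\it Lam-Postnikov-Pylyavskyy difference}.
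\end{defn}

To recover \eqref{eq:difference}, take $N=n$ and replace each weight
$\lambda$ with the shape $\lambda/(\lambda_n,\dots,\lambda_n)$. Then
\eqref{eq:LPP} becomes $(A,B)\preceq(A',B')$, and the two differences agree
up to a power of the determinant character. The cell transfer is the case
$\beta'=|\beta|$.

We call $\varphi:\bZ\to\bZ$ a {\it folding function} if
$|\varphi(k+1)-\varphi(k)|=1$ and $\varphi(k)\equiv k \pmod 2$ for any $k$.
An integer $k$ is a {\it turning point} if $\varphi(k-1)=\varphi(k+1)$.

\begin{lem}\label{lem:function}
Let $S\subset\bZ$ be nonempty. Suppose that $\varphi:S\to\bZ$ satisfies
$\varphi(k)\equiv k\pmod 2$ and $|\varphi(k)-\varphi(k')|\le|k-k'|$.
Then $\varphi$ extends to a folding function with the following properties:
\begin{enumerate}
\item If $S$ is finite, it has at most $2|S|$ turning points.
\item If $D\ne0$, $S+D=S$, and $\varphi(k+D)=\varphi(k)+D'$ on $S$, then the
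same equality holds on $\bZ$.
\end{enumerate}
\end{lem}

\begin{proof}
Between consecutive elements $u<v$ of $S$, let $\varphi$ increase for the
first $(v-u+\varphi(v)-\varphi(u))/2$ steps and decrease for the remaining
ones. Beyond an extreme element of $S$, let it have slope $1$.
Both properties are clear from this construction.
\end{proof}

If $(A,B)\preceq(A',B')$, then $\beta'\equiv\beta\pmod 2$. Applying the lemma
to $S=\beta(\partial)$, we obtain a folding function with at most $4n$
turning points such that
\begin{equation}\label{eq:phi}
\beta'=\varphi\circ\beta.
\end{equation}

\begin{rem}\label{rem:not-iterated}
Up to translations of the shapes and their exchange, a cell transfer
replaces $\beta$ with $k+|\beta-k|$ for some $k$. The passage from the values
$(5,3,2,0)$ to $(3,1,2,0)$ satisfies \eqref{eq:order}, but it is not a
composition of such replacements. Indeed, each nontrivial choice
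$k=1,2,3,4$ makes some difference smaller than its target, and differences
never increase afterwards.
\end{rem}

\section{Patterns and the first sum}\label{sec:first}

In this section and the next, we treat the following two cases together.

\smallskip
{\it The finite case}. Set $\Omega=\{1,\dots,n\}\times\{0,\dots,N\}$.
A {\it shape} is a skew shape. A function $g:\Omega\to\bZ$ has
{\it boundary value} $\beta$ if $g|_\partial=\beta$. The columns $j$ with
$0<j<N$ are called {\it inner}. We write $\ch V(\nu)=s_\nu$.

\smallskip
{\it The affine case}. Let $n\ge2$, and let $\hsl$ be the affine Lie algebra
of type $A_{n-1}^{(1)}$, including the derivation. We denote its simple roots
by $\alpha_j$ ($j\in\bZ/n\bZ$), its null root by $\delta$, and its integrable
irreducible highest weight modules by $V(\nu)$. With an integral weight
$\beta$ we associate the function $\beta:\bZ\to\bZ$ such that
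$$\beta(0)=0,\qquad \beta(j)-\beta(j-1)=\langle\beta,\alpha_j^\vee\rangle.$$
Thus $\beta(j+n)=\beta(j)+\lev\beta$, where $\lev\beta$ is the level.
Set $\Omega=\bZ_{\le0}\times\bZ$. A {\it shape} is a dominant integral
weight. A function $g:\Omega\to\bZ$ has {\it boundary value} $\beta$ if
$$g(i,j+n)=g(i,j)+\lev\beta,\qquad g(i,j)=\beta(j-i)\quad\text{for }i\ll0.$$
All the columns are inner.

\smallskip
In both cases, we join the points of $\Omega$ by the {\it arrows}
$$(i,j)\to(i,j-1),\qquad (i,j)\to(i+1,j+1).$$

\begin{defn}
A {\it pattern} of shape $A$ is a function $a:\Omega\to\bZ$ with boundary
value $A$ such that $a(x)\ge a(x')$ for any arrow $x\to x'$.
We set $r_a(i,j):=a(i,j)-a(i,j-1)$.
\end{defn}

In the finite case, a pattern is the same as a semistandard tableau of shape
$A$, with $r_a(i,j)$ entries $j$ in the $i$th row. Its {\it weight} $\wt a$
is the content of the tableau.

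In the affine case, set $e(i,j)=A(j-i)-a(i,j)$, and define
$$\wt a:=A-\sum_{j=1}^n\sum_{i\le0}e(i,j)\,\alpha_j.$$
We have $0\le e(i,j)\le e(i+1,j+1)$. Therefore, if $A-\wt a$ is a sum of at
most $M$ simple roots, then
\begin{equation}\label{eq:frozen}
a(i,j)=A(j-i)\qquad\text{for }i\le-M.
\end{equation}
In particular, there are finitely many patterns of each weight. We also set
$$L(A):=\bigoplus_{\kappa:\ \text{partition}}V(A-|\kappa|\delta).$$
For positive level, this is the irreducible integrable $\hgl$-module with
highest weight $A$, namely the tensor product of $V(A)$ and a Fock space,
regarded as an $\hsl$-module.

For a point $x\in\Omega$ in an inner column, let
$$p_a(x):=\min_{x''\to x}a(x'')-a(x),\qquad
q_a(x):=a(x)-\max_{x\to x'}a(x').$$
These are the amounts by which the entry at $x$ can be raised and lowered.
If $i\in\bZ$ is not a row of $a$, we set $p_a=q_a=r_a=0$ in that row.
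Using $\min(u,v)+\max(u,v)=u+v$, we have
$$p_a(i+1,j)-q_a(i,j)=r_a(i+1,j+1)-r_a(i,j)$$
for any $i\in\bZ$ and inner $j$. Since $p_a=q_a=0$ for $i\ll0$, we can define
\begin{equation}\label{eq:Y}
\begin{aligned}
Y_a(i,j)&:=\sum_{k\le i}\bigl(r_a(k,j+1)-r_a(k-1,j)\bigr)\\
&\phantom{:}=p_a(i,j)+\sum_{k<i}\bigl(p_a(k,j)-q_a(k,j)\bigr).
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{eq:step}
Y_a(i+1,j)-p_a(i+1,j)=Y_a(i,j)-q_a(i,j).
\end{equation}
Beyond the last row, $Y_a(i,j)$ takes a constant value $Y_a(\infty,j)$.
The first expression in \eqref{eq:Y} gives
$Y_a(\infty,j)=-\langle\wt a,\alpha_j^\vee\rangle$.

\begin{defn}
A pair $(a,b)$ of patterns is a {\it lattice pair} if
$$Y_a(i,j)\le0,\qquad Y_a(\infty,j)+Y_b(i,j)\le0$$
for any $i\in\bZ$ and inner $j$. The {\it weight} of a pair is
$\wt a+\wt b$.
\end{defn}

Let $\chi_A=s_A$ in the finite case, and $\chi_A=\ch L(A)$ in the affine
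case.

\begin{prop}\label{prop:first-sum}
For any shapes $A$ and $B$, we have
\begin{equation}\label{eq:first-sum}
\chi_A\chi_B=\sum_{(a,b)}\ch V(\wt a+\wt b),
\end{equation}
where the sum runs over the lattice pairs of shape $(A,B)$.
\end{prop}

In the finite case, place $A$ to the northeast of $B$. Then a lattice pair is
a tableau on this skew diagram whose reading word is a lattice word. Hence
\eqref{eq:first-sum} is the Littlewood-Richardson rule \cite[I.9]{M}.
The affine case is proved in Appendix \ref{sec:app}.

\section{The dual map and the second sum}\label{sec:second}

In \eqref{eq:first-sum}, all of $a$ is read before $b$. To compare the two
patterns point by point, we want to read their rows alternately.

\subsection{The dual map}
For $m\in\bZ$, the {\it shifted pattern} $a[m]$ is defined by
$a[m](i,j)=a(i+m,j)$. It has the same weight as $a$, and we denote its shape
by $A[m]$. The functions $p,q,r,Y$ are shifted accordingly. In this
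subsection, patterns are allowed to be shifted.

For a pair $(a,b)$, set $Y=Y_a+Y_b$. Let $y=\max(Y,0)$ in the inner columns,
and $y=0$ in the others.

\begin{defn}
A pair $(a,b)$ is {\it admissible} if
\begin{equation}\label{eq:admissible}
Y(i,j)\le\min\{q_a(i,j),\,p_b(i,j)\}
\end{equation}
for any $i\in\bZ$ and inner $j$.
\end{defn}

Equivalently, $y$ vanishes outside the rows common to $a$ and $b$, and
\begin{equation}\label{eq:edge}
a(x)-a(x')\ge y(x),\qquad b(x)-b(x')\ge y(x')
\end{equation}
for the arrows $x\to x'$ of $a$ and of $b$, respectively.
We define the {\it dual} of an admissible pair by
$$(a,b)^*=(a^*,b^*):=(b+y,\ a-y).$$

\begin{lem}\label{lem:dual}
The dual map is a weight-preserving involution. It exchanges the admissible
pairs of shape $(A,B)$ and those of shape $(B,A)$.
\end{lem}

\begin{proof}
The function $y$ vanishes in the non-inner columns and for $i\ll0$, and it is
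periodic in the affine case. Thus $a^*$ and $b^*$ have the boundary values of
$b$ and $a$. By \eqref{eq:edge},
$$a^*(x)-a^*(x')\ge y(x),\qquad b^*(x)-b^*(x')\ge y(x')$$
for the respective arrows. In particular, $a^*$ and $b^*$ are patterns.
Since $y$ is supported on the common rows, the total weight and $r_a+r_b$ are
unchanged. By \eqref{eq:Y}, the pair $(a^*,b^*)$ has the same function $y$.
Therefore it is admissible, and its dual is $(a,b)$.
\end{proof}

\begin{lem}\label{lem:shift}
A pair $(a,b)$ is admissible if and only if $(b,a[1])$ is admissible.
\end{lem}

\begin{proof}
The function $Y$ of the latter pair is $Y'(i,j)=Y_b(i,j)+Y_a(i+1,j)$.
By \eqref{eq:step}, we have
\begin{align*}
Y'(i,j)-q_b(i,j)&=Y(i+1,j)-p_b(i+1,j),\\
Y'(i,j)-p_a(i+1,j)&=Y(i,j)-q_a(i,j).
\end{align*}
Hence the two sets of inequalities coincide.
\end{proof}

\begin{prop}\label{prop:bijection}
There is a weight-preserving bijection between the admissible pairs and the
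lattice pairs of shape $(A,B)$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:dual} and \ref{lem:shift}, the map
$(a,b)\mapsto(b,a[1])^*$ is a weight-preserving bijection from the admissible
pairs of shape $(A[m],B)$ to those of shape $(A[m+1],B)$.

Fix the weight. Choose $m$ so large that, for every pair $(a,b)$ of shape
$(A,B)$ and of this weight, we have $Y_b=p_b=0$ up to the last row $i_0$ of
$a[m]$. In the finite case $m=n$ is enough, and in the affine case such an
$m$ exists by \eqref{eq:frozen}. For the pair $(a[m],b)$, the right-hand side
of \eqref{eq:admissible} is then always $0$. The condition reads
$Y_{a[m]}(i,j)\le0$ for $i\le i_0$, and $Y_a(\infty,j)+Y_b(i,j)\le0$ for
$i>i_0$. The former implies $Y_a(\infty,j)\le0$ by \eqref{eq:step}.
Therefore $(a[m],b)$ is admissible if and only if $(a,b)$ is a lattice pair.
\end{proof}

\subsection{Overlays}
From now on, patterns are unshifted. Fix a pattern $s$ of shape $A+B$, and
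consider the pairs with $a+b=s$. By \eqref{eq:Y} we have $Y=Y_s$, so $y$
depends only on $s$. For an arrow $e:x\to x'$, set
$$c(e):=s(x)-s(x')-y(x)-y(x').$$

\begin{defn}
Let $F_s$ be the set of all $d:\Omega\to\bZ$ such that
\begin{enumerate}[(i)]
\item $d\equiv s+y\pmod 2$,
\item $|d(x)-d(x')|\le c(e)$ for any arrow $e:x\to x'$.
\end{enumerate}
Let $F_s(\beta)$ be the set of its elements with boundary value $\beta$.
\end{defn}

The {\it overlay} of an admissible pair $(a,b)$ is the function
$$d:=a-a^*=a-b-y.$$
We recover the pair by $a=(s+y+d)/2$ and $b=(s-y-d)/2$. Under this
substitution, (i) says that $a$ and $b$ are integral, and the two
inequalities \eqref{eq:edge} become
$$d(x')-d(x)\le c(e),\qquad d(x)-d(x')\le c(e).$$
Since $y\ge0$, these inequalities also force $a$ and $b$ to be patterns.
The conditions \eqref{eq:admissible} outside $\Omega$ are automatic: $Y$
vanishes before the first row, and \eqref{eq:step} applies after the last
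row. Thus the overlay identifies the admissible pairs of shape $(A,B)$ and
sum $s$ with $F_s(A-B)$. By Propositions \ref{prop:first-sum} and
\ref{prop:bijection}, we have

\begin{thm}\label{thm:second-sum}
For any shapes $A$ and $B$,
\begin{equation}\label{eq:second-sum}
\chi_A\chi_B=\sum_s|F_s(A-B)|\,\ch V(\wt s),
\end{equation}
where $s$ runs over the patterns of shape $A+B$ with dominant weight.
\end{thm}

\begin{rem}\label{rem:credit}
The alternate reading of rows is the one for the shuffle tableaux of
\cite{NP}. The idea of fixing half of the data, so that only constraints on
differences remain, is due to \cite{Sp}. The dual map plays the role of the
commutativity of skeps there, which is derived from the octahedron recurrence
\cite{HK}. We gave a direct proof because we need the symmetric form (ii),
and because it covers the affine case.
\end{rem}

\section{The folding map and a tableaux description}\label{sec:folding}

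In this section we consider the finite case. Assume $(A,B)\preceq(A',B')$,
and fix a pattern $s$ of shape $A+B$.

\subsection{Regions and $k$-foldings}

\begin{defn}
Let $d\in F_s$ and $k\in\bZ$. An arrow $e$ with ends $x,x'$ is
{\it $k$-linked} if
\begin{equation}\label{eq:linked}
|d(x)-k|+|d(x')-k|>c(e).
\end{equation}
A {\it $k$-region} of $d$ is a connected component of the undirected graph on
$\Omega$ formed by the $k$-linked arrows.
\end{defn}

By Condition (ii), the values of $d$ at the ends of a $k$-linked arrow are
both greater than $k$ or both less than $k$. In terms of the admissible pair,
substitution shows that $x\to x'$ is $k$-linked if and only if
\begin{equation}\label{eq:linked-ab}
a(x')-b(x)>k\qquad\text{or}\qquad a^*(x')-b^*(x)>-k,
\end{equation}
where the two alternatives correspond to these two possibilities.

For a union $V$ of $k$-regions of $d$, the {\it $k$-folding}
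$\varepsilon_V^k(d)$ is the function equal to $2k-d$ on $V$ and to $d$
elsewhere.

\begin{lem}\label{lem:folding}
We have $\varepsilon_V^k(d)\in F_s$, and it has the same $k$-linked arrows
as $d$.
\end{lem}

\begin{proof}
The folding preserves the parity of $d$ and the function $|d-k|$. This gives
(i) and the second claim. Condition (ii) needs to be checked only for an
arrow $e$ with exactly one end in $V$. Such an arrow is not $k$-linked, so
the absolute value of the new difference is at most
$|d(x)-k|+|d(x')-k|\le c(e)$.
\end{proof}

\subsection{The folding map}
Fix a folding function $\varphi$ satisfying \eqref{eq:phi} with finitely many
turning points $k_1<\dots<k_m$. Set $k_0=-\infty$, $k_{m+1}=\infty$, and
$$h_t:=\varphi(k_t),\qquad
\partial_t:=\{x\in\partial\mid\beta(x)>k_t\}\qquad(1\le t\le m).$$
For $0\le t\le m$, let $\psi_t$ be the affine function which agrees with
$\varphi$ between $k_t$ and $k_{t+1}$. Then $\psi_t=2h_t-\psi_{t-1}$, and
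$\psi_0$ has the form $k\mapsto\pm k+2u$ with $u\in\bZ$.

Set $\beta_0=\psi_0\circ\beta$, and obtain $\beta_t$ from $\beta_{t-1}$ by
replacing it with $2h_t-\beta_{t-1}$ on $\partial_t$. Then
$\beta_m=\varphi\circ\beta=\beta'$. We imitate these replacements on the
whole of $\Omega$.

For $g\in F_s$, let $V_t(g)$ be the union of the $h_t$-regions of $g$ which
meet $\partial_t$, and set
$$\varepsilon_t(g):=\varepsilon_{V_t(g)}^{h_t}(g).$$
By Lemma \ref{lem:folding}, we have $V_t(\varepsilon_t(g))=V_t(g)$.
Hence $\varepsilon_t$ is an involution on $F_s$.

We say that $g$ is {\it $t$-separated} if $V_t(g)\cap\partial=\partial_t$.
This property is preserved by $\varepsilon_t$. Moreover, $\varepsilon_t$
exchanges the $t$-separated elements of $F_s(\beta_{t-1})$ and those of
$F_s(\beta_t)$.

For $d\in F_s(\beta)$, we define
$$d_0:=\psi_0\circ d\in F_s(\beta_0),\qquad
d_t:=\varepsilon_t(d_{t-1}),\qquad\Phi(d):=d_m,$$
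and call $\Phi$ the {\it folding map}. The following lemma is the key to its
properties.

\begin{lem}\label{lem:nested}
For any $d\in F_s(\beta)$ and $1\le t\le m$, the function $d_{t-1}$ is
$t$-separated.
\end{lem}

\begin{proof}
Set $V_0=\Omega$ and $V_t=V_t(d_{t-1})$. We prove by induction on $t$ that
\begin{equation}\label{eq:nested}
V_t\subset U_t:=\{x\in V_{t-1}\mid d(x)>k_t\}.
\end{equation}
This is enough, because $U_t\cap\partial\subset\partial_t\subset V_t$.

By the induction hypothesis $V_{t-1}\subset\dots\subset V_0$, and therefore
$$d_{t-1}=\psi_{t-1}\circ d\qquad\text{on }V_{t-1}.$$
We have $\partial_t\subset U_t$, since
$\partial_t\subset\partial_{t-1}\subset V_{t-1}$ if $t\ge2$.
Let $e$ be an $h_t$-linked arrow of $d_{t-1}$ which joins $x\in U_t$ and $x'$,
in either direction. It remains to show $x'\in U_t$.

First, suppose that $x'\notin V_{t-1}$, so that $t\ge2$. By
Lemma \ref{lem:folding}, $V_{t-1}$ is a union of $h_{t-1}$-regions of
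$d_{t-1}$. Thus
$$|d_{t-1}(x)-h_{t-1}|+|d_{t-1}(x')-h_{t-1}|\le c(e).$$
Set $l=k_t-k_{t-1}=|h_t-h_{t-1}|$. Since $d(x)>k_t$ and $\psi_{t-1}$ is an
isometry, we have
$$|d_{t-1}(x)-h_t|=d(x)-k_t=|d_{t-1}(x)-h_{t-1}|-l.$$
On the other hand, $|d_{t-1}(x')-h_t|\le|d_{t-1}(x')-h_{t-1}|+l$.
Adding these, we see that $e$ is not $h_t$-linked, which is a contradiction.

Hence $x'\in V_{t-1}$. The values $\psi_{t-1}(d(x))$ and $\psi_{t-1}(d(x'))$
lie strictly on the same side of $h_t=\psi_{t-1}(k_t)$. Therefore
$d(x')>k_t$, and $x'\in U_t$.
\end{proof}

\subsection{Tableaux description}
For $d'\in F_s(\beta')$, we run the foldings backward:
$$d'_m:=d',\qquad d'_{t-1}:=\varepsilon_t(d'_t).$$
The {\it extra rule} is the following condition on $d'$:

\smallskip
\noindent
$(\mathbf{E})$\quad For some $t$, an $h_t$-region of $d'_t$ meets both
$\partial_t$ and $\partial\setminus\partial_t$.
\smallskip

\begin{prop}\label{prop:injection}
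The folding map is an injection $F_s(\beta)\to F_s(\beta')$. The complement
of its image is the set of the elements which satisfy $(\mathbf{E})$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:nested}, we have $d_t\in F_s(\beta_t)$ for any $t$, so
$\Phi(d)\in F_s(\beta')$. The map is injective because it is a composition of
bijections of $F_s$.

If $d'=\Phi(d)$, then $d'_t=d_t$ is $t$-separated for any $t$, so
$(\mathbf{E})$ fails. Conversely, suppose that $(\mathbf{E})$ fails. Then
every $d'_t$ is $t$-separated, and $d'_t\in F_s(\beta_t)$ by descending
induction. Thus $d:=\psi_0^{-1}\circ d'_0$ belongs to $F_s(\beta)$, and
$\Phi(d)=d'$.
\end{proof}

Theorem \ref{thm:second-sum} and Proposition \ref{prop:injection} give our
main result.

\begin{thm}\label{thm:third-sum}
For any skew shapes with $(A,B)\preceq(A',B')$, we have
$$s_{A'}s_{B'}-s_As_B=\sum_{(a,b)}s_{\wt a+\wt b},$$
where the sum runs over the admissible pairs of semistandard tableaux of
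shape $(A',B')$ whose overlay satisfies $(\mathbf{E})$.
\end{thm}

\begin{cor}
Let $(A,B)\preceq(A',B')$ and a partition $\nu$ be given, with their parts
written in binary.
\begin{enumerate}
\item There is an injection from the Littlewood-Richardson tableaux of shape
$(A,B)$ and weight $\nu$ to those of shape $(A',B')$ and weight $\nu$.
When tableaux are written as patterns, the injection, its inverse, and
membership in its image are computable in polynomial time.
\item The coefficient of $s_\nu$ in $s_{A'}s_{B'}-s_As_B$ is a function in
$\#\mathrm{P}$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $N=\max\{l(\nu),1\}$. A pattern has $n(N+1)$ entries, which lie between
its boundary values. The bijection of Proposition \ref{prop:bijection}
consists of $n$ dual maps. With $\varphi$ as in Lemma \ref{lem:function}, the
map $\Phi$, its inverse, and the test $(\mathbf{E})$ each require at most
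$4n$ computations of connected components in $\Omega$. This proves (1).
For (2), use the pairs in Theorem \ref{thm:third-sum} as certificates.
\end{proof}

\subsection{Examples of the extra rule}

\begin{exmp}
For the cell transfer, take $\varphi(k)=|k|$. A boundary point with
$\beta=0$ is a $0$-region by itself, and the overlay is positive at the other
boundary points. By \eqref{eq:linked-ab}, the extra rule is as follows: a
boundary point with $A>B$ is joined to one with $A<B$ by a chain of arrows
$x\to x'$, each satisfying $a(x')>b(x)$.
\end{exmp}

\begin{exmp}
Let $n=2$, $N=3$, $A=(5,3)$, $B=(0,0)$, $A'=(4,2)$, and $B'=(1,1)$, with zero
inner shapes. Lemma \ref{lem:function} gives $(k_1,k_2)=(2,3)$ and
$(h_1,h_2)=(2,1)$. Then $\partial_1=\{(1,3),(2,3)\}$ and
$\partial_2=\{(1,3)\}$.

There are three admissible pairs of shape $(A',B')$. In each of them, $a$ has
rows $1111$ and $22$, and the column $b$ has entries $12$, $13$, or $23$.
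All three overlays are $2$-separated.
\begin{enumerate}[(a)]
\item For $12$, the function $d'_1$ has rows $(0,-1,-1,-1)$ and $(0,0,1,1)$.
The arrows $(1,1)\to(1,0)$ and $(2,2)\to(2,1)$ have $c=5$ and $c=3$. They are
not $2$-linked, and $(\mathbf{E})$ fails.
\item For $13$, the function $d'_1$ is the same, but $(2,2)\to(2,1)$ has
$c=1$. The whole second row lies in one $2$-region, and $(\mathbf{E})$ holds.
\item For $23$, the first row of $d'_1$ is the same, but $(1,1)\to(1,0)$ has
$c=3$. The whole first row lies in one $2$-region, and $(\mathbf{E})$ holds.
\end{enumerate}
Thus $s_{42}s_{11}-s_{53}=s_{521}+s_{431}$ in three variables, in agreement
with the Pieri rule.
\end{exmp}

\section{The inequality of type $A_{n-1}^{(1)}$}\label{sec:affine}

In the affine case, $\varphi$ may have infinitely many turning points, and
the construction of $\Phi$ has no first step. We therefore fold the
difference of two overlays and compare squares, following the strategy of
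\cite{Sp}. We use the following case of the discrete Brunn-Minkowski
inequality for translation equivariant monotone operations.

\begin{thm}[Halikias, Klartag, and Slomka \cite{HKS}]\label{thm:HKS}
Let $\Gamma:\bZ\to\bZ$ satisfy $\Gamma(u+1)-\Gamma(u)\in\{0,1\}$. For a
finite set $K$ and $z,z'\in\bZ^K$, set $T(z,z')=z'+\Gamma(z-z')$, where
$\Gamma$ acts on each coordinate. Suppose that finite sets
$X,X',Z,Z'\subset\bZ^K$ satisfy
$$T(z,z')\in Z,\qquad z+z'-T(z,z')\in Z'\qquad(z\in X,\ z'\in X').$$
Then $|X|\,|X'|\le|Z|\,|Z'|$.
\end{thm}

\begin{thm}\label{thm:affine}
Let $\lambda,\mu,\lambda',\mu'$ be dominant integral weights of $\hsl$ which
satisfy \eqref{eq:LPP} for every real root $\alpha$. Then there is an
embedding of $\hsl$-modules
$$L(\lambda)\otimes L(\mu)\hookrightarrow L(\lambda')\otimes L(\mu').$$
\end{thm}

\begin{proof}
Set $\beta=\lambda-\mu$ and $\beta'=\lambda'-\mu'$, with levels $D$ and $D'$.
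Both modules are integrable and belong to the category $\mathcal{O}$, so they
are completely reducible \cite{K}. By Theorem \ref{thm:second-sum}, it is
enough to show $|F_s(\beta)|\le|F_s(\beta')|$ for each pattern $s$ of shape
$\lambda+\mu$.

For $i<j$ with $i\not\equiv j\pmod n$, the sum
$\alpha_{i+1}^\vee+\dots+\alpha_j^\vee$ is a real coroot. Hence
$$|\beta'(j)-\beta'(i)|\le|\beta(j)-\beta(i)|.$$
Letting $j\to\infty$, we obtain $|D'|\le|D|$. The inequality therefore holds
for all $i$ and $j$. Also $\beta'(j)\equiv\beta(j)\pmod 2$. By
Lemma \ref{lem:function} with $S=\beta(\bZ)$, there is a folding function
such that
$$\varphi(\beta(j))=\beta'(j),\qquad\varphi(k+D)=\varphi(k)+D'.$$
If $D=0$, the second equality is trivial because $D'=0$.

Let $f\in F_s(\beta)$ and $g\in F_s(-\beta)$. By Condition (i), the functions
$u=(f-g)/2$ and $v=(f+g)/2$ are integral. Set
$$f':=v+\varphi\circ u,\qquad g':=v-\varphi\circ u.$$
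They satisfy (i), since $\varphi\circ u\equiv u\pmod 2$. Writing $\nabla$ for
the difference along an arrow $e$, we have
$$|\nabla f'|,\ |\nabla g'|\ \le\ |\nabla v|+|\nabla u|
=\max\{|\nabla f|,|\nabla g|\}\le c(e).$$
Furthermore, $v$ and $u$ have boundary values $0$ and $\beta$, so
$\varphi\circ u$ has boundary value $\beta'$. Thus $f'\in F_s(\beta')$ and
$g'\in F_s(-\beta')$.

Let $M$ be the height of $\lambda+\mu-\wt s$. By \eqref{eq:frozen}, an
element of any one of the four sets $F_s(\pm\beta)$, $F_s(\pm\beta')$ is
determined by its restriction to
$$K:=\{(i,j)\mid-M<i\le0,\ 1\le j\le n\}.$$
We embed each of these sets in $\bZ^K$ by $d\mapsto\frac12(d-s-y)|_K$.
If $f$ and $g$ correspond to $z$ and $z'$, then $f'$ and $g'$ correspond to
$T(z,z')$ and $z+z'-T(z,z')$ for $\Gamma(k)=(k+\varphi(k))/2$.
By Theorem \ref{thm:HKS},
$$|F_s(\beta)|\,|F_s(-\beta)|\le|F_s(\beta')|\,|F_s(-\beta')|.$$
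The dual map $d\mapsto-d$ shows that the two sides are $|F_s(\beta)|^2$ and
$|F_s(\beta')|^2$.
\end{proof}

From the definition of $L(\lambda)$, we obtain an affine version of the
support containment of \cite{DP}.

\begin{cor}
Under the assumptions of Theorem \ref{thm:affine}, if $V(\nu)$ occurs in
$V(\lambda)\otimes V(\mu)$, then $V(\nu+k\delta)$ occurs in
$V(\lambda')\otimes V(\mu')$ for some $k\ge0$.
\end{cor}

\begin{rem}\label{rem:limit}
Theorem \ref{thm:affine} says that
$$\frac{\ch V(\lambda')\ch V(\mu')-\ch V(\lambda)\ch V(\mu)}
{\prod_{k\ge1}(1-e^{-k\delta})^2}$$
is a nonnegative sum of irreducible characters. Our argument does not remove
the denominator, and it does not give an explicit injection in the affine
case.
\end{rem}

\appendix
\section{Proof of Proposition \ref{prop:first-sum} in the affine case}
\label{sec:app}

Affine patterns are a form of the cylindric partitions of \cite{GK}, whose
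relation to $\hgl$ is known \cite{T}. For completeness, we give a direct
proof by a cyclic variant of the involution in \cite{St}.

Let $\mathbf a$ denote either a single pattern $a$ of shape $A$, or a pair
$(a,b)$ of shape $(A,B)$. We order the rows of $\mathbf a$ by taking those of
$a$ first and those of $b$ next, each in increasing order. For a row $R$ and
$j\in\bZ/n\bZ$, set
$$h(R,j):=\sum_{R'<R}\bigl(q(R',j)-p(R',j)\bigr),\qquad
Y(R,j):=p(R,j)-h(R,j).$$
Thus $Y(R,j)$ is $Y_a(i,j)$ or $Y_a(\infty,j)+Y_b(i,j)$. The sum of $q-p$
over all the rows is $\langle\wt\mathbf a,\alpha_j^\vee\rangle$.

We say that $j$ is {\it bad} in $R$ if $Y(R,j)>0$, and that $R$ is bad if
some $j$ is bad in it. If no row is bad, then $\wt\mathbf a$ is dominant by
\eqref{eq:step}. A pair has no bad row if and only if it is a lattice pair.
We use four observations.
\begin{enumerate}[(a)]
\item No arrow joins two columns congruent to $j$ modulo $n$. Hence, by
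changing these columns periodically, we can replace each $(p(R,j),q(R,j))$
independently with any pair of nonnegative integers with the same sum. The
weight changes by a multiple of $\alpha_j$.
\item By \eqref{eq:Y}, $Y(R,j)$ depends only on the rows before $R$ and on
the entries of $R$ in the columns $j$ and $j+1$.
\item The sum of $r(i,j)$ over one period in $j$ is the level. Hence
$\sum_jY(R,j)$ is $0$ for a row of $a$, and $-\lev A$ for a row of $b$.
In particular, not every $j$ is bad in $R$.
\item If there is a bad row, there is a first one. Indeed, the rows $i\ll0$
of $a$ are not bad. If no row of $a$ is bad, neither are the rows $i\ll0$
of $b$.
\end{enumerate}

Let $W$ be the Weyl group, $\sigma_j$ its simple reflections, and $\rho$ the
Weyl vector. Exchanging $p(R,j)$ and $q(R,j)$ in all the rows shows that
$f=\sum_{\mathbf a}e^{\wt\mathbf a}$ is $W$-invariant. Its support is bounded
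above. By the Weyl-Kac formula \cite{K}, we have $f=\sum_\nu m_\nu\ch V(\nu)$,
where
$$m_\nu=\sum_{w\in W}\sgn(w)\,f_{\nu+\rho-w^{-1}\rho}
=\sum_{(\mathbf a,w)\in\cS}\sgn(w),$$
$$\cS:=\{(\mathbf a,w)\mid\wt\mathbf a+\rho=w(\nu+\rho)\}.$$
The set $\cS$ is finite, because only finitely many $\rho-w^{-1}\rho$ have
height below a given bound.

For a row $R$ and a nonempty subset $J\subset\bZ/n\bZ$, let $\cS(R,J)$ be the
subset of $\cS$ where no row before $R$ is bad and every element of $J$ is
bad in $R$. We claim that its signed count is zero. If $J=\bZ/n\bZ$, it is
empty by (c). Otherwise, fix $j\in J$ with $j-1\notin J$. Since the row just
before $R$ is not bad, we have $h:=h(R,j)\ge0$. Using (a) for this $j$, make
the replacements
$$(p,q)\mapsto
\begin{cases}
(p,q)&\text{before }R,\\
(q+h+1,\ p-h-1)&\text{in }R,\\
(q,p)&\text{after }R.
\end{cases}$$
This is an involution, and $j$ remains bad in $R$. By (b), the earlier rows
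remain not bad, and the other elements of $J$ remain bad in $R$. The number
$H=\langle\wt\mathbf a,\alpha_j^\vee\rangle$ becomes $-H-2$, so
$\wt\mathbf a+\rho$ is reflected by $\sigma_j$. Replacing also $w$ with
$\sigma_jw$, we obtain a sign-reversing involution on $\cS(R,J)$. This proves
the claim.

By inclusion-exclusion over $J$, the elements of $\cS$ whose first bad row is
$R$ have signed count zero. By (d), only the elements without a bad row
remain. Their weights are dominant, so $w=1$. Thus
\begin{equation}\label{eq:app}
\sum_{\mathbf a}e^{\wt\mathbf a}
=\sum_{\mathbf a:\ \text{no bad row}}\ch V(\wt\mathbf a).
\end{equation}

For a single pattern, (c) shows that there is no bad row if and only if $Y_a$
vanishes on $\Omega$. By \eqref{eq:Y}, this means that $e(i,j)$ is
independent of $j$. Such patterns correspond bijectively to the partitions
$\kappa=(e(0,0),e(-1,0),\dots)$, and they have weight $A-|\kappa|\delta$.
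Therefore $\sum_ae^{\wt a}=\ch L(A)$. Now \eqref{eq:app} for pairs is
\eqref{eq:first-sum}. \qed

\end{document}
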